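\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{section}

\newcommand\bg{\mathbb G}
\newcommand\bp{\mathbb P}
\newcommand\bq{\mathbb Q}
\newcommand\bz{\mathbb Z}
\newcommand\sca{\mathscr A}
\newcommand\sce{\mathscr E}
\newcommand\scl{\mathscr L}
\newcommand\scm{\mathscr M}
\newcommand\scn{\mathscr N}
\newcommand\sco{\mathscr O}
\newcommand\xra{\xrightarrow}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\proj{Proj}
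\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\res{Res}
\DeclareMathOperator\gl{GL}
\DeclareMathOperator\pgl{PGL}
\DeclareMathOperator\aut{Aut}
\DeclareMathOperator\sel{Sel}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\disc{disc}
\newcommand\fr{\mathrm{Fr}}
\newcommand\emb{\mathrm{Emb}}
\newcommand\vres{V_n^{\res\in\bg_m}}

\title{A short proof of the unit resultant parameterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman showed that pairs consisting of a binary quadratic form and a binary
form of degree $n$, with unit resultant, parameterize $n$-coverings of the
group $g_*\bg_m/\bg_m$ attached to a degree $2$ cover $g$. We give a short
proof by evaluating both forms at a basis of the quadratic algebra. The
argument applies to every degree $2$ cover of every base scheme.
\end{abstract}

\maketitle

\section{Introduction}
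\label{section:introduction}

The purpose of this note is to give an elementary proof of the main theorem of
\cite{landesman}, which describes $n$-torsion in class groups of quadratic
rings by orbits of pairs of binary forms.

We start with the case of the integers. Fix $n\geq 3$. Let $V_n$ be the affine
space of pairs $(q,\xi)$ of binary forms of degrees $2$ and $n$, and let
$\vres$ be the open subscheme where their resultant is invertible. Let $G_n$ be
the group generated by linear changes of variables, scalings, and the
operations $\xi\mapsto\xi+hq$; see Definition~\ref{definition:group}. For a
number field $K$, let $\sel_n(K)\subset K^\times/(K^\times)^n$ consist of the
classes of elements generating the $n$th power of a fractional ideal.

\begin{theorem}[{\cite[Theorem 1.2]{landesman}}]
\label{theorem:integers}
Let $K$ be a quadratic field of discriminant $d$. The $G_n(\bz)$ orbits of
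pairs $(q,\xi)\in\vres(\bz)$ with $\disc(q)=d$ correspond bijectively to the
elements of $\coker(\sel_n(\bq)\to\sel_n(K))$, taken up to inversion.
\end{theorem}

This is a special case of a statement over a general base. The assignment
$(q,\xi)\mapsto V(q)$ defines a map $\Pi_n$ from $[\vres/G_n]$ to the stack of
finite locally free covers of degree $2$. Given such a cover $X\to B$, write
$\Pi_n^{-1}([X])$ for the set of isomorphism classes in $[\vres/G_n](B)$ whose
image is isomorphic to $X$.

\begin{theorem}
\label{theorem:main}
Let $B$ be any scheme, let $g:X\to B$ be finite locally free of degree $2$, and
put $T:=g_*\bg_m/\bg_m$.
\begin{enumerate}
\item The fiber of $\Pi_n$ over $X$ is equivalent to the quotient stack
$[T/_nT]$, in which $t\in T$ acts on $T$ as multiplication by $t^n$. This gives
a bijection
\[
\Pi_n^{-1}([X])\simeq H^1(B,T\xra{\times n}T)/\aut_{X/B}(B).
\]
\item The $G_n(B)$ orbits of pairs $(q,\xi)\in\vres(B)$ with $V(q)\simeq X$
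inject into $\Pi_n^{-1}([X])$. The injection is a bijection if $H^1(B,\pgl_2)$,
$H^1(B,\bg_m)$ and $H^1(B,\bg_a)$ are trivial.
\end{enumerate}
\end{theorem}

For $B$ normal and integral and $g$ generically \'etale, the bijection and the
injection are \cite[Theorem 1.3]{landesman}. The refined version
\cite[Theorem 9.6]{landesman} also identifies stabilizers with automorphism
groups of certain curves. We prove that refinement in
Theorem~\ref{theorem:stabilizers}.

\begin{remark}
Here is the idea. An embedding $X\to\bp^1_B$ is locally given by a basis
$(\alpha,\beta)$ of $g_*\sco_X$. Attach such a basis, up to scalars, to the
pair $(q,\xi)$. Forgetting the basis is a $T$ torsor. On the other hand,
remembering only the value $\xi(\alpha,\beta)\in T$ is a $G_n$ torsor, as one
sees by dividing $\xi$ by $q$. We can therefore exchange the quotient by $G_n$
for a quotient by $T$. Multiplication by $n$ appears because
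$\xi(t\alpha,t\beta)=t^n\xi(\alpha,\beta)$.
\end{remark}

We next compare this argument with earlier work.

\begin{remark}
The only previous proof we know is that of \cite[\S\S4--9]{landesman}, which
refers to \cite{thesis} for some details. It realizes $n$-coverings as singular
genus $1$ curves in Brauer--Severi schemes, and then constructs an equivalence
between a stack of such curves and a stack of divisors on twisted Hirzebruch
surfaces. This involves Hilbert schemes, compatibility of a blow up with base
change, and flatness of a scheme theoretic image. The proof of
Theorem~\ref{theorem:main} below needs none of these, and uses no result of
\cite{landesman}. Curves and surfaces appear in
\S\ref{section:stabilizers} only because the statement about stabilizers
mentions them.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The restriction of $\xi$ to $V(q)$ and the
element $\xi(\alpha,\beta)$ are used in \cite[\S2]{landesman} to decide, over
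$\bz$, for which $q$ some $\xi$ exists. What we add is that they also determine
all isomorphisms between pairs. The relation between binary quadratic forms and
line bundles on degree $2$ covers of a general base is due to Kneser
\cite{kneser} and Wood \cite{wood}, and Wood likewise rigidifies by choosing
bases. Taking two commuting quotients in either order is a standard device,
familiar from the Gelfand--MacPherson correspondence; see \cite{alper}. Our
deduction of Theorem~\ref{theorem:integers} from Theorem~\ref{theorem:main}
follows \cite[\S10]{landesman}.
\end{remark}

\subsection{Overview}
In \S\ref{section:group} we describe $G_n$ and recall two formal facts about
quotient stacks. We prove Theorem~\ref{theorem:main} in \S\ref{section:proof}.
Stabilizers are treated in \S\ref{section:stabilizers}, and we specialize to
$\bz$ in \S\ref{section:integers}.

\subsection{Notation}
Sheaves, torsors, quotients, cohomology and the word ``locally'' refer to the
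fppf topology. We write $F_m$ for the sheaf of forms of degree $m$ in $x,y$,
with $F_{-1}=0$, so that $V_n=F_2\oplus F_n$. A form is \emph{primitive} if its
coefficients generate the unit ideal. Over a scheme $S$, the resultant
$\res(q,\xi)$ is a unit exactly when the zero schemes $V(q)$ and $V(\xi)$ in
$\bp^1_S$ are disjoint. In that case $q$ is primitive, so $V(q)\to S$ is finite
locally free of degree $2$. Numbered references to \cite{landesman} are to the
arXiv version.

\section{The group and its quotient stack}
\label{section:group}

In this section we write $G_n$ as an extension of $\pgl_2$ by a triangular
group, as in \cite[Lemma 4.3]{landesman}, and record what we need about stacks.

\begin{definition}
\label{definition:group}
Let $G_n\subset\gl(V_n)$ be the subgroup sheaf generated by the maps sending
$(q,\xi)$ to
\[
(\chi q,\chi\xi),\qquad (q,\xi+hq),\qquad
(\det\gamma)^{-1}(q\circ\gamma,\xi\circ\gamma),
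\]
for $\chi\in\bg_m$, $h\in F_{n-2}$ and $\gamma\in\gl_2$. Let
$G_n'\simeq\bg_a^{n-1}\rtimes\bg_m^2$ be the group of maps
$(q,\xi)\mapsto(aq,b\xi+hq)$ with $a,b\in\bg_m$ and $h\in F_{n-2}$.
\end{definition}

\begin{lemma}
\label{lemma:group}
The group $G_n$ consists of the maps which are locally of the form
\begin{equation}
\label{equation:action}
(q,\xi)\mapsto(aq,\,b\xi+hq)\circ\gamma^{-1}.
\end{equation}
Sending such a map to the class of $\gamma$ gives an exact sequence
$1\to G_n'\to G_n\to\pgl_2\to1$.
\end{lemma}
\begin{proof}
Changes of variables normalize $G_n'$, so the maps \eqref{equation:action} form
a group, and it contains the generators of $G_n$. For the reverse inclusion,
the third generator for a scalar matrix $\lambda$ is
$(q,\xi)\mapsto(q,\lambda^{n-2}\xi)$. Every unit is locally an $(n-2)$th power,
so $G_n$ contains $G_n'$, and hence all the maps \eqref{equation:action}.

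It remains to see that a change of variables $(x,y)\mapsto(x',y')$ acts as an
element of $G_n'$ if and only if it is scalar. Scalars clearly do. Conversely,
$x'^2=ax^2$ and $x'y'=axy$ imply $yx'=xy'$, which makes the change of variables
scalar.
\end{proof}

If \eqref{equation:action} sends $(q,\xi)$ to $(q',\xi')$, then $\gamma$
restricts to an isomorphism $V(q)\to V(q')$. These isomorphisms descend the
cover $V(q)$ to $[\vres/G_n]$, and so define $\Pi_n$.

The next lemma is standard; for its second part see \cite[\S1.4]{deligne}.

\begin{lemma}
\label{lemma:formal}
Let $B$ be a scheme.
\begin{enumerate}
\item Suppose a product $H\times H'$ of group sheaves acts on a sheaf $Y$, and
$Y\to Z$ is an $H$-equivariant $H'$ torsor. Then
$[Y/(H\times H')]\simeq[Z/H]$.
\item For a map $M\to N$ of abelian sheaves, placed in degrees $0$ and $1$, the
set of isomorphism classes in $[N/M](B)$ is naturally $H^1(B,M\to N)$.
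\end{enumerate}
\end{lemma}
\begin{proof}
For (1), send an $H\times H'$ torsor $Q$ with an equivariant map $Q\to Y$ to
$Q/H'\to Z$. An inverse sends $P\to Z$ to $P\times_ZY\to Y$.

For (2), embed $M$ in an injective sheaf $I$, and let $J$ be the pushout of
$I\leftarrow M\to N$. The maps $M\to N$ and $I\to J$ have the same kernel and
cokernel, so the inclusion of complexes identifies their hypercohomology and
their quotient stacks. Since $H^1(B,I)=0$, both sets in question equal
$\coker(I(B)\to J(B))$. This is natural because a map $M\to M'$ extends to a
map $I\to I'$ of the chosen injectives.
\end{proof}

\section{Evaluating forms at a basis}
\label{section:proof}

We now prove Theorem~\ref{theorem:main}. The main step is
Proposition~\ref{proposition:torsor}. We work over $B$ and put
$\sca:=g_*\sco_X$.

\begin{definition}
Let $\fr$ be the quotient by $\bg_m$ of the sheaf of ordered bases
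$(\alpha,\beta)$ of $\sca$. We call its sections \emph{frames}. Viewing bases
as column vectors makes $\fr$ a $\pgl_2$ torsor over $B$. It has a commuting
action of $T$, given by $t(\alpha,\beta)=(t\alpha,t\beta)$. Let $\emb$ be the
sheaf whose sections over $S$ are the closed immersions $X_S\to\bp^1_S$ of
$S$-schemes.
\end{definition}

\begin{lemma}
\label{lemma:bases}
\leavevmode
\begin{enumerate}
\item Let $(\alpha,\beta)$ be a basis of $\sca$ over $S$. Locally on $S$ there
is a primitive quadratic form $q$ with $q(\alpha,\beta)=0$, unique up to a
unit. The map $(\alpha:\beta):X_S\to\bp^1_S$ is an isomorphism onto $V(q)$, and
for $m\geq1$ there is an exact sequence
\begin{equation}
\label{equation:division}
0\to F_{m-2}\xra{\ q\ }F_m\xra{\,f\mapsto f(\alpha,\beta)\,}\sca\to0.
\end{equation}
\item The resulting map $\fr\to\emb$ is a $T$ torsor.
\end{enumerate}
\end{lemma}
\begin{proof}
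(1) The section $1$ is nonzero in each fiber of $\sca$, so locally it extends
to a basis $(\theta,1)$, with $\theta^2+c_1\theta+c_2=0$ say. After a change of
variables we may assume $(\alpha,\beta)=(\theta,1)$. Take
$q=x^2+c_1xy+c_2y^2$. Then $(\theta:1)$ identifies $X_S$ with $V(q)$. Division
with remainder gives
\[
F_m=qF_{m-2}\oplus\sco\,xy^{m-1}\oplus\sco\,y^m,
\]
which proves \eqref{equation:division}. The case $m=2$ shows that $q$ is unique
up to a unit.

(2) Let $i\in\emb(S)$. As $g$ is finite and line bundles over semilocal rings
are trivial, $i^*\sco(1)$ is trivial locally on $S$. So locally
$i=(\alpha:\beta)$ for a pair of sections of $\sca$, which is unique up to
multiplication by a unique unit of $\sca$. This pair is a basis. Otherwise, in
some fiber, a closed subscheme of $\bp^1$ of degree $2$ would lie in the zero
scheme of a nonzero linear form. Thus bases form a $g_*\bg_m$ torsor over
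$\emb$, and we divide by $\bg_m$.
\end{proof}

\begin{notation}
Let $Z$ be the sheaf of triples $(q,\xi,i)$, where $(q,\xi)\in\vres$ and
$i\in\emb$ has image $V(q)$. Put $Y:=Z\times_{\emb}\fr$. The resultant is a
unit exactly when $\xi$ vanishes nowhere on $V(q)$, so
Lemma~\ref{lemma:bases}(1) gives
\[
Y=\{(q,\xi,(\alpha,\beta))\in V_n\times\fr:\ q\text{ is primitive},\
q(\alpha,\beta)=0,\ \xi(\alpha,\beta)\text{ is a unit}\}.
\]
The group $G_n$ acts on $\emb$ and $\fr$ through $\pgl_2$, and hence acts on
$Z$ and $Y$. The group $T$ acts on $Y$ through the frame alone. These actions
commute, and by Lemma~\ref{lemma:bases}(2) the map $Y\to Z$ is a
$G_n$-equivariant $T$ torsor.
\end{notation}

\begin{proposition}
\label{proposition:torsor}
The map
\[
\psi:Y\to T,\qquad(q,\xi,(\alpha,\beta))\mapsto\xi(\alpha,\beta)
\]
is a $G_n$ torsor, and $\psi(tw)=t^n\psi(w)$ for $t\in T$ and $w\in Y$.
\end{proposition}
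\begin{proof}
Homogeneity of $\xi$ shows that $\psi$ is well defined and gives the last
formula. The map is $G_n$-invariant, since the value of
$(b\xi+hq)\circ\gamma^{-1}$ at $\gamma(\alpha,\beta)$ is $b\xi(\alpha,\beta)$.

Factor $\psi$ as $Y\to T\times\fr\to T$. The second map is a torsor under
$\pgl_2=G_n/G_n'$, so it suffices to show that the first is a $G_n'$ torsor.
Locally, represent a point of $T\times\fr$ by a unit $u$ of $\sca$ and a basis
$(\alpha,\beta)$. Its fiber consists of the pairs $(q,\xi)$ such that $q$ is
primitive, $q(\alpha,\beta)=0$, and $\xi(\alpha,\beta)\in\bg_m\cdot u$. Such a
pair exists locally by Lemma~\ref{lemma:bases}(1). If $(q',\xi')$ is another,
there are unique $a,b\in\bg_m$ with $q'=aq$ and
$\xi'(\alpha,\beta)=b\xi(\alpha,\beta)$. By \eqref{equation:division}, there is
then a unique $h\in F_{n-2}$ with $\xi'=b\xi+hq$. So exactly one element of
$G_n'$ carries $(q,\xi)$ to $(q',\xi')$.
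\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(1) By definition, $Z$ is the fiber over $X$ of the map from $\vres$ to the
stack of degree $2$ covers. The fiber of $\Pi_n$ is therefore $[Z/G_n]$.
Applying Lemma~\ref{lemma:formal}(1) to the two torsors $Y\to Z$ and $Y\to T$
gives
\[
[Z/G_n]\simeq[Y/(G_n\times T)]\simeq[T/_nT].
\]
A $B$ point of the fiber is an object $z\in[\vres/G_n](B)$ with an isomorphism
$\phi:X\to\Pi_n(z)$. By Lemma~\ref{lemma:formal}(2), such pairs $(z,\phi)$ are
classified by $H^1(B,T\xra{\times n}T)$. Every step is functorial for
isomorphisms of $X$, so this classification is $\aut_{X/B}(B)$-equivariant.
Taking the quotient by that group forgets $\phi$ and leaves $\Pi_n^{-1}([X])$.

(2) An object of $[\vres/G_n](B)$ is a $G_n$ torsor with an equivariant map to
$\vres$. The isomorphism classes whose torsor is trivial are exactly the orbits
of $G_n(B)$ on $\vres(B)$, which gives the injection. Under the vanishing
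hypotheses, Lemma~\ref{lemma:group} lets us reduce the structure group of any
$G_n$ torsor to $G_n'$, then to $\bg_a^{n-1}$, and then to the trivial group.
So every object comes from an orbit.
\end{proof}

\begin{remark}
\label{remark:cocycle}
The class of $(q,\xi,i)\in Z(B)$ is the $T$ torsor of frames inducing $i$,
together with its map $\psi$ to $T$. Explicitly, choose bases
$d_j=(\alpha_j,\beta_j)$ inducing $i$ on the members $U_j$ of an open cover of
$B$. The class is represented by the cocycle $(s_{jk},t_j)$ defined by
$d_j=s_{jk}d_k$ and $t_j=\xi(d_j)$. It satisfies $t_j=s_{jk}^nt_k$.
\end{remark}

\section{Stabilizers, genus $1$ curves and Hirzebruch surfaces}
\label{section:stabilizers}

This section proves the remaining assertions of \cite[Theorem 9.6]{landesman}.
We first recall the objects they concern. Fix $v=(q,\xi)\in\vres(B)$, and
identify $X$ with $V(q)$.

\begin{notation}
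For a closed immersion of $X$ in a $\bp^1$ bundle $P$ over $B$, let
$\nu:P\to P\amalg_XB$ be the pushout \cite[Tag 0E25]{stacks}. The map $\nu$ is
finite and is an isomorphism away from $X$. Functions on the pushout are
functions on $P$ whose restriction to $X$ comes from $B$.

The surjection $g^*\sca\to\sco_X$ embeds $X$ in $\bp\sca=\proj\sym\sca$, and we
set $E_g:=\bp\sca\amalg_XB$. A unit $t$ of $\sca$ is a linear form on $\bp\sca$
with no zero on $X$. Taking its zero identifies $T$ with $\bp\sca-X$, the
smooth locus of $E_g$. Let $\sigma$ be the identity section. Multiplication on
$\sca$ extends the translation action of $T$ to $\bp\sca$ and to $E_g$.
\end{notation}

\begin{notation}
\label{notation:objects}
Two objects are associated with $v$ in \cite{landesman}.

The first is built from the cocycle $(s_{jk},t_j)$ of its class, as in
\cite[Lemma 6.6 and Proposition 6.8]{landesman}. Take a copy of $E_g$ over each
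$U_j$, glue the $k$th to the $j$th by translation by $s_{jk}$, and embed the
$j$th by the complete linear system $|(n-1)\sigma+t_j|$. The result is a genus
$1$ curve $C$ in a Brauer--Severi scheme, that is, a $B$ point of the stack
denoted there by $[\mathscr H^{(n)}/\pgl_n]$. As the linear system is complete,
an automorphism of this point is a $B$-automorphism of $C$ preserving the
hyperplane bundle locally on $B$.

For the second, view $v$ as a nowhere vanishing section of
$\sce:=\sco(2)\oplus\sco(n)$ on $\bp^1_B$. It cuts out a curve $D_v$ in the
Hirzebruch surface $\bp\sce$. The tower $D_v\subset\bp\sce\to\bp^1_B$ is a $B$
point of the stack denoted there by $\mathscr V^{\mathrm{smile},(n)}$. Its
automorphisms are the compatible $B$-automorphisms of the three schemes.
\end{notation}

Normality of the base is needed only through the following lemma.

\begin{lemma}
\label{lemma:normalization}
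If $B$ is normal and integral, the $B$-automorphisms of $P\amalg_XB$ correspond
to the $B$-automorphisms of $P$ preserving $X$.
\end{lemma}
\begin{proof}
Automorphisms of $(P,X)$ descend to the pushout. Conversely, $P$ is normal and
$\nu$ is finite and birational, so $\nu$ is the normalization. Every
automorphism of the pushout thus lifts uniquely to $P$. The lift preserves the
conductor, the largest ideal of $\nu_*\sco_P$ consisting of functions on the
pushout. The conductor is the ideal of $X$, because no nonzero ideal of
$\sca$ lies in $\sco_B$: for a local basis $(\theta,1)$ and $r\in\sco_B$, the
condition $r\theta\in\sco_B$ forces $r=0$.
\end{proof}

\begin{theorem}
\label{theorem:stabilizers}
Let $B$ be normal and integral. Then the natural map
$\aut_{X/B}(B)\to\aut_{(E_g,\sigma)/B}(B)$ is an isomorphism, so either group
may be used in Theorem~\ref{theorem:main}. Moreover, the following groups are
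canonically isomorphic:
\begin{enumerate}
\item the automorphism group of the embedded curve $C$;
\item the automorphism group of the tower $D_v\subset\bp\sce\to\bp^1_B$;
\item the stabilizer of $v$ in $G_n(B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:normalization}, automorphisms of $(E_g,\sigma)$ are
automorphisms of $(\bp\sca,X,\sigma)$. Restriction to $X$ is left inverse to
the natural map. It is also injective: an automorphism which is the identity on
$X$ is a translation by Lemma~\ref{lemma:bases}(2), and a translation fixing
$\sigma$ is trivial. This proves the first claim.

We next compare (2) and (3). The only map $\sco(n)\to\sco(2)$ is zero, so
$G_n'$ is the automorphism sheaf of $\sce$. By Lemma~\ref{lemma:group}, $G_n$
is then the automorphism sheaf of the pair $(\bp^1,\sce)$. An automorphism of
$\bp\sce$ over the identity of $\bp^1$ comes from an isomorphism
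$\sce\simeq\sce\otimes\scn$, where the line bundle $\scn$ has degree $0$ on
fibers and so is trivial locally on the base. Hence the automorphism sheaf of
$\bp\sce\to\bp^1$ is the quotient of $G_n$ by the scalars $\bg_m$. The curve
$D_v$ determines $v$ up to a unique scalar, so an automorphism preserving $D_v$
has a unique lift to $G_n(B)$ fixing $v$.

Finally, we identify (1) and (3) with the same subgroup
$\Gamma\subset\pgl_2(B)$. Let $\Gamma$ consist of those $\gamma$ which preserve
$X$ and whose local lifts to $\gl_2$ preserve $\xi|_X$ up to $\bg_m$. By
Lemma~\ref{lemma:bases}(1), this says that $v\circ\gamma^{-1}$ lies locally in
$G_n'v$. Since $G_n'$ acts freely on $\vres$, the map $G_n\to\pgl_2$ carries
the stabilizer of $v$ isomorphically onto $\Gamma$.

To describe $C$, take bases $d_j$ as in Remark~\ref{remark:cocycle}. For
$t\in\sca$, let $\ell_{j,t}$ be the linear form with $\ell_{j,t}(d_j)=t$. The
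isomorphism $t\mapsto\ell_{j,t}$ identifies $\bp\sca$ with $\bp^1$ over $U_j$,
compatibly with the embeddings of $X$. Because
$\ell_{k,t}=\ell_{j,s_{jk}t}$, these identifications glue to give
$C\simeq\bp^1_B\amalg_XB$.

Let $\scm\subset\nu_*\sco(n)$ consist of the sections whose restriction to $X$
lies in $\sco_B\cdot\xi|_X$. It is generated by $\xi$ near $\nu(X)$, so it is a
line bundle on $C$ with $\nu^*\scm=\sco(n)$. The form
$\ell_{j,1}^{n-1}\ell_{j,t_j}$ has the same value as $\xi$ at $d_j$, so it
agrees with $\xi$ on $X$. It is therefore a section of $\scm$ with divisor
$(n-1)\sigma+t_j$, and $\scm$ is the hyperplane bundle.

By Lemma~\ref{lemma:normalization}, the $B$-automorphisms of $C$ are the
$\gamma\in\pgl_2(B)$ preserving $X$. Lift such a $\gamma$ locally to $\gl_2$.
An isomorphism $\gamma^*\scm\simeq\scm$ then pulls back to an automorphism of
$\sco(n)$, which is a scalar. So one exists locally exactly when $\gamma$
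preserves $\xi|_X$ up to $\bg_m$. Thus (1) is also $\Gamma$.
\end{proof}

\section{Comparison with Selmer groups}
\label{section:integers}

It remains to compute the cohomology group of Theorem~\ref{theorem:main} when
$B=\spec\bz$ and $X=\spec\sco_K$.

\begin{proof}[Proof of Theorem~\ref{theorem:integers}]
Vector bundles on $B$ are trivial, $H^1(B,\bg_a)=0$, and
$H^2(B,\bg_m)=\operatorname{Br}(\bz)=0$. Hence $H^1(B,\pgl_2)$ is trivial, and
the injection in Theorem~\ref{theorem:main}(2) is a bijection. For primitive
$q$, the scheme $V(q)$ is the spectrum of the quadratic ring of discriminant
$\disc(q)$ \cite[Theorem 1.6 and \S3]{wood}. So $V(q)\simeq X$ if and only if
$\disc(q)=d$.

Write $H^i_n(M):=H^i(B,M\xra{\times n}M)$. The definition of $T$ gives an exact
sequence
\[
H^1_n(\bg_m)\to H^1_n(g_*\bg_m)\to H^1_n(T)\to H^2_n(\bg_m),
\]
whose last term vanishes because $H^1(B,\bg_m)=H^2(B,\bg_m)=0$. Line bundles on
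$X$ are trivial locally on $B$, so they are the same as $g_*\bg_m$ torsors. By
Lemma~\ref{lemma:formal}(2), $H^1_n(g_*\bg_m)$ therefore classifies fractional
ideals $I$ with a generator $\delta$ of $I^n$, up to
$(I,\delta)\sim(cI,c^n\delta)$ for $c\in K^\times$. Since $\delta$ determines
$I$, this group is $\sel_n(K)$. Likewise $H^1_n(\bg_m)=\sel_n(\bq)$, and so
$H^1_n(T)=\coker(\sel_n(\bq)\to\sel_n(K))$. The nontrivial automorphism
$t\mapsto\bar t$ of $\sca$ acts on $T$ by inversion, because
$t\bar t\in\bg_m$. The result now follows from Theorem~\ref{theorem:main}(1).
\end{proof}

\begin{remark}
Lemma~\ref{lemma:bases} also gives the torsion criterion
\cite[Theorems 1.1 and 2.1]{landesman}, by the argument given there. Let $q$ be
primitive over $\bz$, so that its ideal class is $\scl=\sco(1)|_{V(q)}$. For
any $m\geq1$, the sequence \eqref{equation:division} shows that every section
of $\scl^{\otimes m}$ comes from a form of degree $m$. So $\scl^{\otimes m}$ is
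trivial if and only if some such form has resultant $\pm1$ with $q$.
\end{remark}

\begin{example}
Take $K=\bq(\omega)$ with $\omega^2+\omega+1=0$, and $n=3$. The cokernel in
Theorem~\ref{theorem:integers} is $\{1,\omega,\omega^2\}$. The form
$q=x^2+xy+y^2$ vanishes at the basis $(\omega,1)$, where the cubics $y^3$,
$xy^2$ and $x^2y$ take the values $1$, $\omega$ and $\omega^2$. Inversion
exchanges the last two. So there are two orbits, represented by $(q,y^3)$ and
$(q,xy^2)$, in agreement with \cite[\S10]{landesman}.
\end{example}

\end{document}
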